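\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\s}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic forms and negative Lichnerowicz modes]{Harmonic forms and negative Lichnerowicz modes of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decomposable harmonic forms are used to produce negative modes of the Lichnerowicz Laplacian on closed Einstein manifolds of low dimension. In particular, the conjecture of Gibbons, Hartnoll and Pope on the instability of B\"ohm's metrics is proved.
\end{abstract}

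\maketitle

\section{Introduction}

Several stability problems for a closed Einstein manifold $(M^n,g)$ with $\Ric=\Lambda g$, $\Lambda>0$, are decided by one number: the lowest eigenvalue $\mu(g)$ of the Lichnerowicz Laplacian on transverse traceless tensors. If $\mu(g)<2\Lambda$, then $g$ is an unstable critical point of the Einstein--Hilbert action. The stronger inequality $\mu(g)<(9-n)\Lambda/4$ implies that the generalised Schwarzschild--Tangherlini black hole with horizon $M$ and the Ricci-flat cone over $M$ are unstable too (see \cite{GH,HHS,K}). When $n\leq 9$, all these instabilities follow from the existence of a \emph{negative mode}, that is, from $\mu(g)<0$.

For $p,q\geq2$ and $p+q\leq 8$, B\"ohm \cite{Bo} found infinitely many inhomogeneous Einstein metrics on the product $\s^{p+1}\times\s^q$ and on the sphere $\s^{p+q+1}$. Gibbons, Hartnoll and Pope \cite{GHP} conjectured in 2003 that each of them has a negative mode. They proved this on $\s^3\times\s^2$ and $\s^3\times\s^3$, and they found negative modes on $\s^5$. Recently, Verger \cite{V} showed that the number of negative modes tends to infinity along each of B\"ohm's sequences. This gives the conjecture up to an unspecified finite set of metrics. In \cite{Z}, a preprint of Nifa \cite{N} is cited for negative modes of doubly warped metrics. We have not been able to consult it, and it may overlap with the part of our results which concerns metrics of cohomogeneity one.

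Less is known for metrics \emph{without symmetry assumptions}. Batat, Hall and Murphy \cite{BHM} proved that Einstein warped products of dimension $n\leq6$ are unstable under the Ricci flow. They obtained the instability of the black hole when the base has dimension three and the fibre has dimension two or three. In dimension four, Ozuch \cite{O1,O2} destabilised static metrics with the product of a self-dual and an anti-self-dual harmonic form of equal length.

In this paper we prove the conjecture for all of B\"ohm's metrics, and we show that on the products it is a case of a general fact about harmonic forms. Our results, for closed Einstein manifolds with $\Lambda>0$, are the following:
\begin{quote}
{\it If $n\leq 9$ and $M$ carries a decomposable harmonic form of non-constant length, then $g$ has a negative mode.}
\end{quote}
\begin{quote}
{\it If $n\leq10$, every warped product with non-constant warping function has a negative mode.}
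\end{quote}
\begin{quote}
{\it If $n\leq 10$ and $p,q\geq2$, every $SO(p+1)\times SO(q+1)$-invariant metric on $\s^n=\s^{p+q+1}$, except the round one, has a negative mode.}
\end{quote}
A sphere has no harmonic forms of intermediate degree, so the last result needs a further argument. We cut the sphere into two tubes, use a harmonic form on each one, and join the two test tensors. The cost of the junction is non-positive along a suitable orbit, which is found with the help of the Weyl curvature.

Harmonic forms were used as test objects by Ros \cite{R} for minimal surfaces, and by Hall and Murphy \cite{HM} for K\"ahler--Ricci solitons. Tensors which inflate one factor of a warped product appear in \cite{GHP,BHM}, where they are required to be divergence-free. We drop this requirement and subtract a sharp multiple of the squared divergence from the quadratic form. A correction of this kind was used in dimension four by Biquard and Ozuch \cite{BO}.

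\section{Decomposable harmonic forms}

Manifolds are connected and of dimension $n\geq3$, and $\Delta=\dv\nabla$ on functions. We identify vector fields with $1$-forms, and symmetric $2$-tensors with endomorphisms.

A $q$-form $\omega$, $1\leq q\leq n-1$, is \emph{harmonic} if it is closed and coclosed. It is \emph{decomposable} if at each point it is an exterior product of $q$ covectors. Our constructions do not depend on the sign of $\omega$, so we allow $\omega$ to take values in a flat real line bundle with holonomy $\pm1$.

Where a decomposable form does not vanish, we write $\omega=|\omega|\nu$ with $\nu=e_1\wedge\dots\wedge e_q$ for a local orthonormal frame $\{e_1,\dots,e_n\}$. Let $\Pi$ be the orthogonal projection onto the span of $e_1,\dots,e_q$. We put
\[
\ell=\log|\omega|,\qquad \nabla^\top\ell=\Pi\nabla\ell,\qquad \nabla^\perp\ell=\nabla\ell-\nabla^\top\ell,\qquad \kappa=\sum_{i\leq q<j}K(e_i,e_j),
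\]
where $K$ is the sectional curvature.

\begin{lemma}\label{lm:forms}
If $\omega$ is decomposable and harmonic, then on $\{\omega\neq0\}$
\[
|\nabla\Pi|^2=2|\nabla\nu|^2,\qquad \dv\Pi=\nabla^\perp\ell-\nabla^\top\ell,\qquad \Delta|\omega|=(\kappa+|\nabla\nu|^2)|\omega|.
\]
\end{lemma}

\begin{proof}
Let $\theta_{ij}=\langle\nabla e_i,e_j\rangle$. Then $|\nabla\nu|^2=\sum_{i\leq q<j}|\theta_{ij}|^2$ and $\nabla\Pi=\sum_{i\leq q<j}\theta_{ij}\otimes(e_i\otimes e_j+e_j\otimes e_i)$. This gives the first identity.

The stress tensor $\langle\iota_{\cdot}\omega,\iota_{\cdot}\omega\rangle-\frac12|\omega|^2g$ of a harmonic form is divergence-free. Here it equals $|\omega|^2(\Pi-\frac12g)$. Hence $\dv\Pi=\nabla\ell-2\Pi\nabla\ell$, which is the second identity.

For a decomposable harmonic form, the Weitzenb\"ock formula reads $\langle\nabla^*\nabla\omega,\omega\rangle+\kappa|\omega|^2=0$. As $\langle\nabla^*\nabla\omega,\omega\rangle=-|\omega|\Delta|\omega|+|\omega|^2|\nabla\nu|^2$, the third identity follows.
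\end{proof}

The basic example is a warped product $g=g_B+b^2g_F$ on $B\times F^q$. The volume form $\omega$ of $g_F$ is closed, and so is $*\omega=\pm b^{-q}\,dv_B$. Thus $\omega$ is a decomposable harmonic form, with
\begin{equation}\label{eq:warped}
|\omega|=b^{-q},\qquad \nabla^\top\ell=0,\qquad \nabla^\perp\ell=-q\nabla\log b.
\end{equation}

\section{Lichnerowicz operator}

From now on $(M^n,g)$ is a closed Einstein manifold, normalised by $\Ric=(n-1)g$. The Lichnerowicz Laplacian on symmetric $2$-tensors is $\Delta_L=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is the symmetric operator given by
\begin{equation}\label{eq:curv}
\langle\mathcal Rh,h\rangle=2\sum_{i<j}K(e_i,e_j)(x_i-x_j)^2
\end{equation}
when $h$ has eigenvalues $x_i$ in an orthonormal basis $\{e_i\}$. A tensor is \emph{transverse traceless} (TT) if $\tr h=0$ and $\dv h=0$. The operator $\Delta_L$ preserves the TT tensors, and $\mu(g)$ is its lowest eigenvalue on them.

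For a traceless Lipschitz tensor $h$ we define
\[
e(h)=|\nabla h|^2+\langle\mathcal Rh,h\rangle-\frac n{n-1}|\dv h|^2,\qquad Q(h)=\int_Me(h)\,dv.
\]
The next lemma allows us to use test tensors which are not transverse.

\begin{lemma}\label{lm:gauge}
Suppose that $\mu(g)\geq0$. Then $Q(h)\geq0$ for every traceless Lipschitz tensor $h$, and $Q(h)=0$ implies $\dv h=0$.
\end{lemma}

\begin{proof}
For a vector field $X$, let $SX=\frac12\mathcal L_Xg-\frac1n(\dv X)g$, and let $\Delta_H=d\delta+\delta d$ be the Hodge Laplacian. On an Einstein manifold one has $\Delta_LS=S\Delta_H$ (see \cite{L}), and the Ricci identity gives
\[
PX:=S^*SX=-\dv SX=\frac12\,\delta dX+\frac{n-1}n\,d\delta X-(n-1)X.
\]
Take an $L^2$-orthonormal basis $\{X_k\}$ of $1$-forms, each of them exact or coclosed, with $\Delta_HX_k=\lambda_kX_k$. Then $PX_k=\pi_kX_k$, where
\[
0\leq\pi_k\leq\frac{n-1}n\lambda_k-(n-1).
\]
So $\lambda_k\pi_k\geq\frac n{n-1}\pi_k^2+n\pi_k$. Summing over the expansion of a smooth $X$, and using $L^2$ products and norms, we obtain
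\[
(\Delta_LSX,SX)=(\Delta_HX,PX)\geq\frac n{n-1}\|\dv SX\|^2+n\|SX\|^2.
\]

A smooth traceless tensor decomposes orthogonally as $h=h_0+SX$, with $h_0$ a TT tensor \cite[Chapter 4]{Be}. As $\Delta_Lh_0$ is TT, it is orthogonal to $SX$. Also $\dv h=\dv SX$. Therefore
\[
Q(h)\geq(\Delta_Lh_0,h_0)+n\|SX\|^2\geq n\,d(h)^2,
\]
where $d(h)$ is the $L^2$-distance from $h$ to the space of smooth TT tensors. Both $Q$ and $d$ are continuous in the $H^1$ norm, so $Q(h)\geq n\,d(h)^2$ holds for traceless Lipschitz tensors too. Finally, $d(h)=0$ implies $\dv h=0$.
\end{proof}

We now evaluate $e$ on the tensors associated to a harmonic form. For $1\leq q\leq n-1$, define the polynomial $c_q$ by
\[
(n-1)\,c_q(s)=q(n-1-q)s^2-2(2n-2-q)s+n-2.
\]

\begin{lemma}\label{lm:identity}
Let $\omega$ be a nowhere vanishing decomposable harmonic $q$-form on an open subset of $M$. Let $s\in\mathbb R$, $f=|\omega|^s$ and $h=f\,(\Pi-\frac qng)$. Then
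\begin{align}
\dv h&=f\Bigl(1-\frac{qs}n\Bigr)\nabla^\perp\ell-f\Bigl(1-\frac{(n-q)s}n\Bigr)\nabla^\top\ell,\label{eq:div}\\
e(h)&=\dv(2f^2\nabla\ell)+f^2\bigl(c_q(s)|\nabla^\perp\ell|^2+c_{n-q}(s)|\nabla^\top\ell|^2\bigr).\label{eq:e}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla f=sf\nabla\ell$. Formula \eqref{eq:div} follows from $\dv h=(\Pi-\frac qng)\nabla f+f\dv\Pi$ and Lemma~\ref{lm:forms}.

The tensor $\Pi-\frac qng$ has constant squared norm $q(n-q)/n$, and \eqref{eq:curv} gives $\langle\mathcal Rh,h\rangle=2\kappa f^2$. Using Lemma~\ref{lm:forms} again,
\begin{align*}
|\nabla h|^2+\langle\mathcal Rh,h\rangle&=\frac{q(n-q)}n|\nabla f|^2+2f^2\,\frac{\Delta|\omega|}{|\omega|}\\
&=\dv(2f^2\nabla\ell)+\Bigl(\frac{q(n-q)}ns^2-4s+2\Bigr)f^2|\nabla\ell|^2.
\end{align*}
Now subtract $\frac n{n-1}|\dv h|^2$ and observe that
\[
\frac{q(n-q)}ns^2-4s+2-\frac{(n-qs)^2}{n(n-1)}=c_q(s).
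\]
The same relation with $n-q$ in place of $q$ gives the coefficient of $|\nabla^\top\ell|^2$.
\end{proof}

The restrictions on the dimension come from two elementary facts. First,
\begin{equation}\label{eq:c1}
c_q(1)=\frac{q(n+1-q)-3n+2}{n-1}\leq\frac{\frac14(n+1)^2-3n+2}{n-1}=\frac{n-9}4.
\end{equation}
Second, for $q\leq n-2$ the polynomial $c_q$ attains its minimum at
\[
s_q=\frac{2n-2-q}{q(n-1-q)},
\]
and
\[
c_q(s_q)=-\frac{(2q-n-2)^2+(n-2)(10-n)}{4q(n-1-q)}.
\]
Hence, for $n\leq10$,
\begin{equation}\label{eq:c2}
c_q(s_q)\leq0,\quad\text{with equality only if }(n,q)=(10,6).
\end{equation}

\section{Statement and proof of the main results}

We begin by recalling the known criteria which turn a bound for $\mu(g)$ into an instability statement.

\begin{proposition}[\cite{Be,GH,K}]\label{pr:criteria}
Let $(M^n,g)$ be closed, with $\Ric=(n-1)g$.
\begin{enumerate}
\item If $\mu(g)<2(n-1)$, then $g$ is unstable for the Einstein--Hilbert action.
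\item If $\mu(g)<(n-1)(9-n)/4$, then the Ricci-flat cone $dr^2+r^2g$ and the black hole
\[
-(1-r^{1-n})\,dt^2+(1-r^{1-n})^{-1}dr^2+r^2g
\]
are linearly unstable.
\end{enumerate}
\end{proposition}

Our first result assumes neither a symmetry nor a product structure.

\begin{theorem}\label{thm:forms}
Let $(M^n,g)$, $n\leq9$, be a closed Einstein manifold with positive scalar curvature. Suppose that $M$ carries a non-zero decomposable harmonic $q$-form $\omega$, $1\leq q\leq n-1$. Then $\mu(g)\leq0$, and $\mu(g)<0$ if $|\omega|$ is not constant.
\end{theorem}

\begin{proof}
Let $h=|\omega|(\Pi-\frac qng)$, extended by zero to the zero set of $\omega$. On the complement of this set,
\[
h=|\omega|^{-1}\langle\iota_\cdot\omega,\iota_\cdot\omega\rangle-\frac qn|\omega|g.
\]
This expression is positively homogeneous of degree one in $\omega$ and smooth for $\omega\neq0$, so $h$ is Lipschitz on $M$.

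For $s=1$, the vector field $2f^2\nabla\ell$ in \eqref{eq:e} is the smooth field $\nabla|\omega|^2$. Both this field and $h$ vanish on $\{\omega=0\}$, so their derivatives vanish almost everywhere on that set. Integrating \eqref{eq:e} and using \eqref{eq:c1}, we get
\[
Q(h)\leq\frac{n-9}4\int_M\bigl|\nabla|\omega|\bigr|^2\,dv\leq0.
\]
By \eqref{eq:div},
\[
\dv h=\frac{n-q}n\nabla^\perp|\omega|-\frac qn\nabla^\top|\omega|.
\]
If $|\omega|$ is not constant, then $\dv h\not\equiv0$ and Lemma~\ref{lm:gauge} gives $\mu(g)<0$. If $|\omega|$ is constant, then $h$ is a smooth non-zero TT tensor with $(\Delta_Lh,h)=Q(h)=0$, and so $\mu(g)\leq0$.
\end{proof}

We say that $(M,g)$ is \emph{static} if $M$ is obtained from $N\times\s^1$ by collapsing the circles over $\partial N$, and $g=g_N+V^2d\tau^2$. Here $N$ is a compact manifold with boundary, and $V$ is a function on $N$ which vanishes exactly on $\partial N$. The components of $\partial N$ are the \emph{horizons}. For $n=4$, the following consequence is essentially the argument of \cite{O1,O2}.

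\begin{corollary}
A closed static Einstein manifold with positive scalar curvature, dimension $n\leq9$ and at least two horizons satisfies $\mu(g)\leq0$.
\end{corollary}

\begin{proof}
Let $\psi$ be a smooth function on $N$ equal to $1$ near one horizon and to $0$ near the others. The form $d\psi\wedge d\tau$ is smooth and closed on $M$. It is not exact, because it has non-zero integral over the $2$-sphere lying above an arc from the chosen horizon to another one.

Let $\omega$ be its harmonic representative. The group $O(2)$ acts isometrically on $M$, and the uniqueness of $\omega$ gives $\gamma^*\omega=(\det\gamma)\,\omega$ for $\gamma\in O(2)$. Each point with $V\neq0$ is fixed by an element $\gamma$ with $\det\gamma=-1$, which reverses $\partial_\tau$ and fixes its orthogonal complement. Hence $\omega=\eta\wedge d\tau$ at such points, for some covector $\eta$. By continuity $\omega$ is decomposable everywhere, and Theorem~\ref{thm:forms} applies.
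\end{proof}

For warped products we gain one dimension by changing the exponent.

\begin{theorem}\label{thm:warped}
Let $g=g_B+b^2g_F$ be an Einstein metric with positive scalar curvature on a closed manifold $B\times F^q$ of dimension $n\leq10$. If $b$ is not constant, then $\mu(g)<0$.
\end{theorem}

\begin{proof}
By Myers' theorem $B$ is not a circle, so $q\leq n-2$. Let $h$ be the tensor of Lemma~\ref{lm:identity} for the volume form of $g_F$ and $s=s_q$. From \eqref{eq:warped} and \eqref{eq:e},
\[
Q(h)=q^2c_q(s_q)\int_Mf^2|\nabla\log b|^2\,dv.
\]
By \eqref{eq:c2}, $Q(h)<0$ unless $(n,q)=(10,6)$. In that case $Q(h)=0$ and $s_q=2/3$, so \eqref{eq:div} gives $\dv h=\frac35f\nabla\ell\not\equiv0$. In both cases the result follows from Lemma~\ref{lm:gauge}.
\end{proof}

We turn to the spheres. Let $p,q\geq2$ and $n=p+q+1$. A metric on $\s^n$ which is invariant under the standard action of $SO(p+1)\times SO(q+1)$ has the form
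\begin{equation}\label{eq:double}
g=dt^2+a(t)^2g_{\s^p}+b(t)^2g_{\s^q},\qquad 0\leq t\leq T.
\end{equation}
Here $a>0$ on $(0,T]$, $b>0$ on $[0,T)$, and
\[
a(0)=b(T)=0,\qquad a'(0)=1,\qquad b'(T)=-1,\qquad a'(T)=b'(0)=0.
\]
We write $\alpha=a'/a$ and $\beta=b'/b$. For the round metric, $p\alpha-q\beta=p\cot t+q\tan t$ is positive. The next lemma shows that this property characterises it.

\begin{lemma}\label{lm:orbit}
If the metric \eqref{eq:double} is Einstein and not round, then $p\alpha(t_*)\leq q\beta(t_*)$ for some $t_*\in(0,T)$.
\end{lemma}

\begin{proof}
The scalar curvature is positive, because $M$ has non-parallel Killing fields, so we may assume $\Ric=(n-1)g$. The curvature operator is diagonal in a frame adapted to \eqref{eq:double}. Its eigenvalues, minus $1$, are
\begin{gather*}
A=\frac{1-a'^2}{a^2}-1,\qquad B=\frac{1-b'^2}{b^2}-1,\qquad C=-\alpha\beta-1,\\
A_0=-\frac{a''}a-1,\qquad B_0=-\frac{b''}b-1.
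\end{gather*}
They are smooth on $[0,T]$. The Einstein equations read
\[
pA_0+qB_0=0,\qquad A_0+(p-1)A+qC=0,\qquad B_0+(q-1)B+pC=0.
\]
Put $X=p(p-1)A$ and $Y=q(q-1)B$. Then
\begin{equation}\label{eq:weyl}
C=-\frac{X+Y}{2pq},\qquad A_0=\frac{Y-X}{2p},\qquad B_0=\frac{X-Y}{2q}.
\end{equation}
Direct differentiation gives $A'=2\alpha(A_0-A)$ and $B'=2\beta(B_0-B)$, that is,
\begin{equation}\label{eq:bianchi}
X'=\alpha\bigl((p-1)Y-(p+1)X\bigr),\qquad Y'=\beta\bigl((q-1)X-(q+1)Y\bigr).
\end{equation}
Since $\alpha$ is unbounded at $0$ and $\beta$ is unbounded at $T$, we must have
\begin{equation}\label{eq:ends}
(p+1)X(0)=(p-1)Y(0),\qquad(q-1)X(T)=(q+1)Y(T).
\end{equation}

We claim that $X$ and $Y$ are positive. This is a form of the scalar curvature estimate for quasi-Einstein metrics of \cite{CSW,HPW}, and we include the proof. The set $\{t<T\}$ is a warped product over the open $(p+1)$-ball with metric $\bar g=dt^2+a^2g_{\s^p}$. In this paragraph all operators refer to $\bar g$. Let
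\[
U=b^2B=1-|\nabla b|^2-b^2,\qquad Z=\nabla^2b+b\bar g.
\]
Then $\nabla U=-2Z\nabla b$, and the Einstein equations of a warped product \cite[9.107]{Be} become
\[
\Ric_{\bar g}=\frac qbZ+p\bar g,\qquad \tr Z=\frac{(q-1)U}b.
\]
Substituting in Bochner's formula for $b$, we obtain
\begin{align*}
\tfrac12\Delta|\nabla b|^2={}&|Z|^2-2(q-1)U+(p+1)b^2-|\nabla b|^2\\
&+\frac{q-2}{2b}\langle\nabla b,\nabla U\rangle-\frac{(q-1)U}{b^2}|\nabla b|^2.
\end{align*}
Also $\frac12\Delta b^2=(q-1)U-(p+1)b^2+|\nabla b|^2$. Adding the two identities,
\[
\Delta U+\frac{q-2}b\langle\nabla b,\nabla U\rangle-2(q-1)\Bigl(1+\frac{|\nabla b|^2}{b^2}\Bigr)U=-2|Z|^2.
\]
As $U$ tends to $0$ at the boundary of the ball, the maximum principle gives $U\geq0$. By the strong maximum principle, either $U>0$ or $U\equiv0$. In the second case $Z=0$, so $B=B_0=0$, and \eqref{eq:weyl} shows that $g$ is round. Hence $Y>0$ on $[0,T)$. Exchanging the two factors, $X>0$ on $(0,T]$. Together with \eqref{eq:ends}, this proves the claim on all of $[0,T]$.

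Now the quotient $R=X/Y$ is smooth on $[0,T]$, and its values at the ends are
\[
R_0=\frac{p-1}{p+1}<R_1=\frac{q+1}{q-1}.
\]
From \eqref{eq:bianchi},
\[
R'=-(p+1)(R-R_0)\,\alpha+(q-1)R(R_1-R)\,\beta.
\]
By the intermediate value theorem there is $R_*\in(R_0,R_1)$ such that
\[
\frac{p+1}p(R_*-R_0)=\frac{q-1}qR_*(R_1-R_*)=:\gamma>0.
\]
Let $t_*\in(0,T)$ be the first point where $R=R_*$. At this point $0\leq R'=\gamma(q\beta-p\alpha)$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:spheres}
Let $p,q\geq2$ and $n=p+q+1\leq10$. Every $SO(p+1)\times SO(q+1)$-invariant Einstein metric $g$ on $\s^n$ which is not round satisfies $\mu(g)<0$.
\end{theorem}

\begin{proof}
Let $t_*$ be given by Lemma~\ref{lm:orbit}. Let $\sigma$ be the volume of the orbit $\{t=t_*\}$, and put $\alpha_*=\alpha(t_*)$, $\beta_*=\beta(t_*)$. The orbit divides the sphere into the tubes $M_-=\{t\leq t_*\}$ and $M_+=\{t\geq t_*\}$.

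The volume form of $\s^q$ is smooth, harmonic and nowhere zero on $M_-$, and the same holds for the volume form of $\s^p$ on $M_+$. We scale both to have length one at $t=t_*$. Let $\Pi_b=b^2g_{\s^q}$ and $\Pi_a=a^2g_{\s^p}$ be the associated projections, and define
\begin{align*}
h_-&=f_-\Bigl(\Pi_b-\frac qng\Bigr),& f_-&=\bigl(b/b(t_*)\bigr)^{-qs_q}\quad\text{on }M_-,\\
h_+&=-f_+\Bigl(\Pi_a-\frac png\Bigr),& f_+&=\bigl(a/a(t_*)\bigr)^{-ps_p}\quad\text{on }M_+.
\end{align*}
By \eqref{eq:warped}, \eqref{eq:e} and the divergence theorem,
\begin{equation}\label{eq:tubes}
\int_{M_-}e(h_-)\,dv+\int_{M_+}e(h_+)\,dv=2\sigma(p\alpha_*-q\beta_*)+I,
\end{equation}
where
\[
I=q^2c_q(s_q)\int_{M_-}f_-^2\beta^2\,dv+p^2c_p(s_p)\int_{M_+}f_+^2\alpha^2\,dv.
\]
The functions $a$ and $b$ are analytic on $(0,T)$, because they solve an analytic system of ordinary differential equations. They are not constant, so both integrals in $I$ are positive. As $p$ and $q$ cannot both be equal to $6$, \eqref{eq:c2} gives $I<0$.

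It remains to join the two tensors. Let $E=dt^2-\frac1ng$. Since $dt^2+\Pi_a+\Pi_b=g$, we have $h_-=h_+-E$ at $t=t_*$. For small $\varepsilon>0$, let $\chi(t)=\max\{1-(t-t_*)/\varepsilon,\,0\}$ and
\[
h_\varepsilon=h_-\ \text{ on }M_-,\qquad h_\varepsilon=h_+-\chi E\ \text{ on }M_+.
\]
This is a traceless Lipschitz tensor on the sphere.

To compute its energy in the layer $\{t_*<t<t_*+\varepsilon\}$, consider any traceless tensor $h=x_0\,dt^2+x_1\Pi_a+x_2\Pi_b$ whose coefficients depend only on $t$. We have
\begin{align*}
|\nabla h|^2&=x_0'^2+px_1'^2+qx_2'^2+2p\alpha^2(x_0-x_1)^2+2q\beta^2(x_0-x_2)^2,\\
\dv h&=(x_0'+D)\,dt,\qquad D=p\alpha(x_0-x_1)+q\beta(x_0-x_2).
\end{align*}
The relation $x_0+px_1+qx_2=0$ implies
\[
x_0'^2+px_1'^2+qx_2'^2=\frac n{n-1}x_0'^2+\frac{pq}{n-1}(x_1'-x_2')^2.
\]
So the terms in $x_0'^2$ cancel in $e(h)$, and near $t_*$
\[
e(h)=\frac{pq}{n-1}(x_1'-x_2')^2-\frac{2n}{n-1}x_0'D+O(|h|^2).
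\]
For $h=h_\varepsilon$, the difference $x_1-x_2$ in the layer is the same as for $h_+$, so its derivative is bounded. Moreover
\[
x_0'=\frac{n-1}{n\varepsilon}+O(1),\qquad D=p\alpha_*-\chi\,(p\alpha_*+q\beta_*)+O(\varepsilon).
\]
Hence $e(h_\varepsilon)=-2D/\varepsilon+O(1)$ in the layer. The mean value of $\chi$ there is $1/2$, so the integral of $e(h_\varepsilon)$ over the layer tends to $-\sigma(p\alpha_*-q\beta_*)$. Adding \eqref{eq:tubes}, we conclude that
\[
\lim_{\varepsilon\to0}Q(h_\varepsilon)=\sigma(p\alpha_*-q\beta_*)+I<0.
\]
By Lemma~\ref{lm:gauge}, $\mu(g)<0$.
\end{proof}

B\"ohm's inhomogeneous metrics on $\s^{p+1}\times\s^q$ are warped products over $\s^{p+1}$ with non-constant warping function. Those on $\s^{p+q+1}$ have the form \eqref{eq:double}. Their dimension is at most nine, so Theorems~\ref{thm:warped} and~\ref{thm:spheres} and Proposition~\ref{pr:criteria} give the conjecture of Gibbons, Hartnoll and Pope.

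\begin{corollary}
Each of B\"ohm's inhomogeneous Einstein metrics on $\s^{p+1}\times\s^q$ and on $\s^{p+q+1}$, where $p,q\geq2$ and $p+q\leq8$, has a negative mode. The associated black hole and Ricci-flat cone are linearly unstable.
\end{corollary}

\begin{remark}
The same conclusions hold for every Einstein warped product of positive scalar curvature, non-constant warping function and dimension at most nine, such as the metrics of L\"u, Page and Pope \cite{LPP} in this range. Theorem~\ref{thm:spheres} also applies to the three metrics of Nienhaus and Wink \cite{NW} on $\s^{10}$, which are therefore unstable for the Einstein--Hilbert action. In dimension ten the bound in Proposition~\ref{pr:criteria}(2) is negative, and we make no claim about their black holes or cones.
\end{remark}

\begin{thebibliography}{CSW}

\bibitem[BHM]{BHM} W. Batat, S. J. Hall and T. Murphy, \emph{Destabilising compact warped product Einstein manifolds}, arXiv:1607.05766.

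\bibitem[Be]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BO]{BO} O. Biquard and T. Ozuch, \emph{Instability of conformally K\"ahler, Einstein metrics}, preprint (2023).

\bibitem[Bo]{Bo} C. B\"ohm, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem[CSW]{CSW} J. Case, Y.-J. Shu and G. Wei, \emph{Rigidity of quasi-Einstein metrics}, Differential Geom. Appl. \textbf{29} (2011), 93--100.

\bibitem[GH]{GH} G. W. Gibbons and S. A. Hartnoll, \emph{Gravitational instability in higher dimensions}, Phys. Rev. D \textbf{66} (2002), 064024.

\bibitem[GHP]{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, \emph{Bohm and Einstein--Sasaki metrics, black holes, and cosmological event horizons}, Phys. Rev. D \textbf{67} (2003), 084024.

\bibitem[HHS]{HHS} S. Hall, R. Haslhofer and M. Siepmann, \emph{The stability inequality for Ricci-flat cones}, J. Geom. Anal. \textbf{24} (2014), 472--494.

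\bibitem[HM]{HM} S. J. Hall and T. Murphy, \emph{On the linear stability of K\"ahler--Ricci solitons}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3327--3337.

\bibitem[HPW]{HPW} C. He, P. Petersen and W. Wylie, \emph{On the classification of warped product Einstein metrics}, Comm. Anal. Geom. \textbf{20} (2012), 271--311.

\bibitem[K]{K} K. Kr\"oncke, \emph{Stable and unstable Einstein warped products}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6537--6563.

\bibitem[L]{L} A. Lichnerowicz, \emph{Propagateurs et commutateurs en relativit\'e g\'en\'erale}, Publ. Math. IH\'ES \textbf{10} (1961), 5--56.

\bibitem[LPP]{LPP} H. L\"u, D. N. Page and C. N. Pope, \emph{New inhomogeneous Einstein metrics on sphere bundles over Einstein--K\"ahler manifolds}, Phys. Lett. B \textbf{593} (2004), 218--226.

\bibitem[NW]{NW} J. Nienhaus and M. Wink, \emph{Einstein metrics on the ten-sphere}, preprint (2023).

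\bibitem[N]{N} Nifa, preprint (2026), doi:10.33774/coe-2026-zbjv8.

\bibitem[O1]{O1} T. Ozuch, \emph{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.

\bibitem[O2]{O2} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem[R]{R} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem[V]{V} G. Verger, \emph{Instability of B\"ohm's Einstein metrics}, arXiv:2608.25865.

\bibitem[Z]{Z} Y. Zhou, \emph{Finite determination of Einstein metrics near degenerate Killing horizons}, arXiv:2611.11495.

\end{thebibliography}

\end{document}
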